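\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\bir}{\operatorname{Bir}}
\newcommand{\spec}{\operatorname{Spec}}

\title[Volumes of foliations with symmetric leaves]{The descending chain condition for volumes of foliations with symmetric leaves}
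\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32M25 - 14E05 - 14H10}
\keywords{Holomorphic foliations - Volume - Moduli of curves - Differential invariants}

\begin{document}

\begin{abstract}
Let $\F$ be a foliation by algebraic curves, of general type, on a projective variety of dimension $n$, whose general leaf is a Galois cover of a curve of genus at most $h$. We prove that for fixed $n$ and $h$ the volumes of these foliations satisfy the descending chain condition, although the genus of the leaves is unbounded. This answers a question of Hacon--Langer and Cascini for this class, which contains all foliations with hyperelliptic leaves, in every dimension. We also bound the number of birational automorphisms of $\F$ linearly in its volume.
\end{abstract}

\maketitle

\section{Introduction}

The volume is the basic numerical invariant of a variety of general type. Hacon, McKernan and Xu proved that in each dimension the volumes satisfy the descending chain condition (DCC), and that the order of the birational automorphism group is at most a constant times the volume \cite{HMX13,HMX14}. Both theorems rest on the birationality of a fixed pluricanonical map.

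A foliation $\F$ with canonical singularities has a volume $\vol(\F)=\vol(K_\F)$, and it is of general type if this number is positive. Hacon and Langer \cite{HL}, for surfaces, and Cascini \cite[\S3]{Cas}, in general, raised the following question: in fixed dimension, do the volumes of foliations of general type satisfy the DCC? Even the existence of a positive lower bound on surfaces is open. The classical method is not available, because no fixed pluricanonical map is birational for all such foliations \cite{Lu}.

On surfaces, lower bounds are known when $K_\F$ has sections \cite{LT,GHL}, and when $\F$ has a finite quotient of Kodaira dimension $0$ or $1$ \cite{Xu}. For algebraically integrable foliations, Han, Jiao, Li and Liu \cite{HJLL} proved that the volumes form a discrete set once the volume of a general leaf is fixed. For foliations by curves this means fixing the genus. Recently L\"u and Zhang \cite{LZ} obtained the sharp bound $\vol(\F)\ge 1/15$ for surfaces foliated by hyperelliptic curves of any genus.

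In the present work we prove the DCC itself, in every dimension, for a class that contains both the leaves of fixed genus and the hyperelliptic leaves. Let $\mathfrak F(n,h)$ be the class of algebraically integrable foliations of rank one and of general type, with canonical singularities, on normal complex projective varieties of dimension $n$, such that the smooth model of a general leaf is a Galois cover of a curve of genus at most $h$. No bound is imposed on the Galois group or on the number of branch points.

\begin{theorem}\label{main}
For all $n\ge2$ and $h\ge0$, the set $\{\vol(\F)\colon \F\in\mathfrak F(n,h)\}$ satisfies the DCC. In particular it has a positive minimum.
\end{theorem}

This set is not discrete, even for $n=2$ and $h=0$; see Section \ref{examples}. Our second result concerns symmetries. Pereira and S\'anchez \cite{PS} proved that a foliated surface of general type has finitely many birational automorphisms, and Spicer and Svaldi asked whether their number is bounded in terms of the volume; see \cite{SS} and \cite[Question 1.1]{Xu}.

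\begin{theorem}\label{aut}
There is a constant $c(n,h)$ such that $|\bir(\F)|\le c(n,h)\vol(\F)$ for every $\F\in\mathfrak F(n,h)$.
\end{theorem}

For hyperelliptic leaves the lower bound is explicit.

\begin{theorem}\label{hyp}
If $\F\in\mathfrak F(n,0)$ has hyperelliptic leaves of genus $g$, then
\[
\vol(\F)\ \ge\ \frac{2}{(n+2)!}\Big(\frac{g-1}{2g}\Big)^{n}\ \ge\ \frac{2}{4^n\,(n+2)!}.
\]
\end{theorem}

For $n=2$ the constant of \cite{LZ} is better. We do not settle the question of Hacon--Langer and Cascini in full: our method says nothing about transcendental leaves or higher rank, and we cannot remove the dependence on $h$.

After dividing the leaves by their automorphisms, we have a family of curves of bounded genus with an unbounded number $N$ of weighted points. Its volume is computed by pluridifferentials that come from the moduli space of pointed curves. We show that these are given by differential polynomials in finitely many power sums over the marked points, through formulas in which $N$ is merely a variable. Thus the differentials of one family can be transported to other families, and a semicontinuity argument excludes decreasing sequences.

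Two ingredients have earlier sources. The use of differential invariants of bounded weight together with B\'ezout's inequality is due to L\"u and Zhang \cite{LZ}, who apply Olver's signature map \cite{Olv} when $n=2$ and $h=0$. Our passage to the limit is modelled on the treatment of log canonical thresholds by de Fernex and Musta\c t\u a \cite{dFM}.

Section \ref{prelim} fixes the definitions and Section \ref{examples} contains two examples. In Section \ref{org} we reduce Theorems \ref{main} and \ref{aut} to a statement on curves with weighted points, and we list the propositions needed for it. These are proved in Sections \ref{natural} and \ref{power}, where Theorem \ref{hyp} is also obtained. Section \ref{limit} completes the proof.

\section{Preliminaries}\label{prelim}

\subsection*{Linear systems}
Let $L$ be a function field of dimension $n$ over $\C$, and let $V$ be a finite dimensional $\C$-subspace of a one dimensional $L$-vector space. On a suitable projective model of $L$ the moving part $M$ of $V$ is free. We put $\deg_LV=M^n$, and $\deg_L0=0$. This number is positive exactly when $V$ defines a generically finite map. It does not decrease when $V$ is enlarged, and it does not change when $V$ is multiplied by a nonzero element. Moreover $\deg_LV^k=k^n\deg_LV$, and $\deg_{L'}V=[L':L]\deg_LV$ for a finite extension $L'$. The lower bound for the degree of a nondegenerate projective variety gives
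\begin{equation}\label{mindeg}
\dim V\le \deg_LV+n\qquad\text{if }\deg_LV>0 .
\end{equation}

\subsection*{Marked fibrations}
A \emph{marked fibration} $(C,\Delta)$ of dimension $n$ and genus $h$ consists of a function field $K$ of dimension $n-1$ over $\C$, a smooth projective geometrically connected curve $C$ of genus $h$ over $K$, and a divisor $\Delta=\sum a_PP$ on $C$ with real coefficients in $[0,1]$. We write $\Sigma$ for the reduced support of $\Delta$ and $N=\deg\Sigma$. The $N$ points of $\Sigma(\overline K)$ are the \emph{marks}. We also put
\[
L=K(C),\qquad \Omega=\Omega_{L/K},\qquad S=\bigoplus_{m\in\Z}\Omega^{\otimes m},
\]
and we say that the elements of $\Omega^{\otimes m}$ have \emph{weight} $m$.

The divisorial valuations of $L$ that are trivial on $K$ are the valuations $\ord_P$, for $P$ a closed point of $C$. We call the others \emph{vertical}. For a divisorial valuation $\nu$, let $\Omega_\nu\subset\Omega$ be the $\OO_\nu$-module generated by the forms $df/f$, $f\in L^*$. It is the image of a stalk of a sheaf of logarithmic forms, so it is free of rank one. For $\eta\in\Omega^{\otimes m}$, let $\nu(\eta)$ be the order of $\eta$ with respect to $\Omega_\nu^{\otimes m}$. We have the following facts.
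\begin{enumerate}
\item[(a)] If $\nu=\ord_P$, then $\nu(\eta)$ is $m$ plus the usual order of $\eta$ at $P$.
\item[(b)] If $\nu$ is vertical, then $\Omega_\nu$ is generated by the forms $df$ with $f\in\OO_\nu$. Indeed, if $t$ is a uniformizer, then $K$ contains an element $t^eu$ with $e\ne0$ and $u$ a unit, and so $dt/t=-du/(eu)$.
\item[(c)] If $\nu'$ extends $\nu$ to a finite extension of $L$, then $\Omega_{\nu'}=\OO_{\nu'}\Omega_\nu$. This is the logarithmic ramification formula in characteristic zero.
\end{enumerate}
For $m\ge0$ let $R_m(C,\Delta)$ be the space of all $\eta\in\Omega^{\otimes m}$ such that $\nu(\eta)\ge0$ for every vertical $\nu$, and $\eta$ has a pole of order at most $ma_P$ at every closed point $P$. These finite dimensional spaces form a graded $\C$-algebra $R(C,\Delta)$. We define
\[
\vol(C,\Delta)=\sup_{m\ge1}\frac{\deg_LR_m(C,\Delta)}{m^n}.
\]
For the section ring of a $\Q$-Cartier divisor, this supremum is the usual volume \cite[Theorem 11.4.11]{Laz}.

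Let $\F$ be an algebraically integrable foliation of rank one on $X$, let $K$ be its field of rational first integrals, and write $\C(X)=K(C)$. By (a) and (b), $R_m(C,0)$ consists of the rational sections of $mK_\F$ that are regular along every divisor on every normal model. If $\F$ has canonical singularities and $mK_\F$ is Cartier, this space is $H^0(X,mK_\F)$. Hence $\vol(\F)=\vol(C,0)$.

\subsection*{Basic properties of the volume}
The next three lemmas are standard; compare \cite{HJLL,LT}. We include the proofs in the form we need.

\begin{lemma}\label{bezout}
Let $u_j=\alpha_j/\beta_j$ with $\alpha_j,\beta_j\in R_{m_j}(C,\Delta)$, for $j=1,\dots,n$. If the $u_j$ are algebraically independent, then
\[
[L:\C(u_1,\dots,u_n)]\le(m_1+\dots+m_n)^n\vol(C,\Delta).
\]
\end{lemma}
\begin{proof}
The product of the pencils $\langle\alpha_j,\beta_j\rangle$ lies in $R_{m_1+\dots+m_n}(C,\Delta)$, and its degree is $n!\,[L:\C(u_1,\dots,u_n)]$.
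\end{proof}

\begin{lemma}\label{galois}
Let $(C',\Delta')$ be a marked fibration over a finite extension $K'$ of $K$, such that $L'=K'(C')$ is a Galois extension of $L$ with group $G$. Suppose that $1-a'_{P'}=e\,(1-a_P)$ whenever $P'$ lies over $P$ with ramification index $e$. Then $R(C,\Delta)=R(C',\Delta')^G$ and $\vol(C',\Delta')=|G|\vol(C,\Delta)$.
\end{lemma}
\begin{proof}
The first assertion follows from (a) and (c), and it implies $\vol(C',\Delta')\ge|G|\vol(C,\Delta)$. Conversely, let $V=R_m(C',\Delta')\neq0$ and take a $G$-equivariant model on which its moving part $M$ is free. The norms of the elements of $V$ span a subspace $W\subset R_{m|G|}(C,\Delta)$. A general member of the moving part misses any given $G$-orbit, so the moving part of $W$ is a free subsystem of $|G|M$. Hence $|G|\deg_LW=\deg_{L'}W=|G|^n\deg_{L'}V$, which gives the opposite inequality.
\end{proof}

\begin{lemma}\label{model}
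Let $\cX\to B$ be a flat projective family of nodal curves with generic fibre $C$, over a normal projective model $B$ of $K$, and let $\omega$ be its relative canonical class. Suppose that $\Delta=\sum a_i\sigma_i$, where the $\sigma_i$ are sections contained in the smooth locus, and that the coefficients of the sections through any point have sum at most $1$. Then $R_m(C,\Delta)=H^0(\cX,m\omega+\lfloor m\Delta\rfloor)$.
\end{lemma}
\begin{proof}
The variety $\cX$ is normal, and it is smooth over $B$ in codimension one. So the inclusion $\subset$ follows from (b). For the converse, let $\nu$ be vertical and consider its center on $\cX$. If the center is a smooth point of its fibre, then $m\omega+\lfloor m\Delta\rfloor$ has a local generator $(dt)^{m-\sum b_i}\prod(dt_i/t_i)^{b_i}$, where the $t_i$ are equations of the sections through it and $\sum b_i\le m$. If it is a node, there is a generator $(dt/t)^m$ on an \'etale neighbourhood, and we use (c). In both cases the generator has nonnegative order at $\nu$.
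\end{proof}

Suppose that $2h-2+N>0$. After a finite Galois extension $K'/K$, the marks become rational and the pointed curve extends to a family of stable pointed curves over a normal projective base. So Lemmas \ref{galois} and \ref{model} show that the volume is finite. Notice also that $\vol(C,\Delta)>0$ implies $2h-2+\deg\Delta>0$.

\subsection*{Moduli of pointed curves}
For $2h-2+k>0$ we regard $\Mb_{h,k+1}$ as the universal curve over $\Mb_{h,k}$, with sections $\sigma_1,\dots,\sigma_k$ and relative canonical class $\omega$. We call the last point $x$. The class $\psi=\omega+\sum\sigma_i$ is the cotangent class at $x$. We use the following results.
\begin{enumerate}
\item[(M1)] The class $\psi$ is nef and big, and every subvariety on which it is not big lies in the boundary \cite[Theorem 0.4]{Keel}. By Nakamaye's theorem \cite{Nak}, in the form of \cite{Bir}, its augmented base locus on the coarse space lies in the boundary. Thus, given finitely many points of the interior, we can write $\psi\sim_\Q A+E$ with $A$ ample and $E$ effective and missing these points. The same is true on $\Mb_{1,1}$, where $\psi$ is ample.
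\item[(M2)] Let $a_i\in(0,1]\cap\Q$ with $2h-2+\sum a_i>0$. Hassett's reduction \cite[Theorem 4.1]{Has} contracts the rational tails whose coefficients have sum at most $1$, and produces a family as in Lemma \ref{model}. On the contracted universal curve the class $\omega+\sum a_i\sigma_i$ is nef \cite[\S2]{Fed}. If $D$ is its pullback to $\Mb_{h,k+1}$, then $\omega+\sum a_i\sigma_i=D+F$, where $F$ is effective and supported on the contracted tails.
\end{enumerate}

\section{Examples}\label{examples}

\subsection{An accumulation point}
Consider the family of curves of genus $g\ge2$ given by
\[
y^2=x^{2g+1}+t(x+1).
\]
At $t=0$ and $t=\infty$ its stable limits are the smooth curves $y^2=x^{2g+1}+1$ and $y^2=x^{2g+1}+x$. The function $-x^{2g+1}/(x+1)$ has exactly one critical point with value in $\C^*$, and it is nondegenerate. So there is exactly one more singular fibre, which is irreducible with one node, and the boundary degree of the family is $\delta=1$. The Cornalba--Harris relation \cite{CH} reads $(8g+4)\lambda=g\delta$ in this case. Therefore the foliation has volume
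\[
12\lambda-\delta=\frac{g-1}{2g+1}.
\]
These numbers increase to $1/2$. In particular, bounding the volume does not bound the genus.

\subsection{Configurations of points on a line}\label{config}
Let $n\ge3$. The group $S_{n+2}$ acts generically freely on $\Mb_{0,n+2}$, so the universal curve descends to a marked fibration $(C,\Sigma)$ of dimension $n$ over the function field of the quotient. The class $\psi$ defines Kapranov's birational morphism $\Mb_{0,n+3}\to\PP^n$ \cite{Kap}, so $\psi^n=1$. Hence $\vol(C,\Sigma)=1/(n+2)!$. Proposition \ref{rational} shows that this is the least positive value in genus zero when all coefficients are $1$.

\section{Marked fibrations and organization of results}\label{org}

Our main result is the following.

\begin{theorem}\label{pairs}
Fix $n\ge2$, $h\ge0$ and a set $I\subset(0,1]$ satisfying the DCC. The volumes of the marked fibrations of dimension $n$ and genus $h$ whose nonzero coefficients lie in $I$ satisfy the DCC.
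\end{theorem}

From now on we only consider marked fibrations with $2h-2+\deg\Delta>0$.

\subsection{Natural differentials}
A \emph{natural differential} of weight $m$ with $k$ marks is a global section $\eta$ of $m\psi$ on $\Mb_{h,k+1}$. We view it as a section of $m\omega$ with poles of order at most $m$ along the $\sigma_i$. Given distinct points $z_1,\dots,z_k\in C(\overline K)$, it pulls back to an element $\eta(z_1,\dots,z_k)\in\Omega^{\otimes m}\otimes_K\overline K$.

An \emph{$r$-colouring} of $(C,\Delta)$ is an expression $\Delta=\sum_{j=1}^ra_j\Sigma_j$, where $a_j>0$ and the $\Sigma_j$ are disjoint nonzero reduced divisors defined over $K$. A natural differential is \emph{coloured} if a map $c\colon\{1,\dots,k\}\to\{1,\dots,r\}$ is given. In this case we put
\[
\eta^\Sigma=\sum\eta(z_1,\dots,z_k)\in\Omega^{\otimes m},
\]
where the sum runs over all tuples of distinct marks with $z_i\in\Sigma_{c(i)}$. The number $k$ need not equal $N$, and an empty sum is zero.

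We say that $\eta$ is \emph{admissible} for $\Delta$ if its pole along each $\sigma_i$ has order at most $ma_{c(i)}$. Then, by stable reduction and Lemma \ref{model}, each summand lies in $R_m(C_{K'},\sum a_{c(i)}z_i)\subset R_m(C_{K'},\Delta)$ for a suitable Galois extension $K'$. By Lemma \ref{galois},
\begin{equation}\label{adm}
\eta^\Sigma\in R_m(C,\Delta)\qquad\text{if $\eta$ is admissible for $\Delta$.}
\end{equation}

\begin{proposition}\label{compute}
Fix a colouring of $(C,\Delta)$. Let $V$ run over the spaces of admissible natural differentials with a common weight $m\ge1$ and a common set of coloured marks. Then some $V^\Sigma$ is nonzero, and
\[
\vol(C,\Delta)=\sup_V\frac{\deg_LV^\Sigma}{m^n}.
\]
\end{proposition}

\begin{proposition}\label{compare}
Let $\varepsilon\in(0,1)$ be a rational number smaller than all nonzero coefficients of $\Delta$, and suppose that $2h-2+\deg\Delta>\varepsilon(2h-2+N)$. Then $\vol(C,\Delta)\ge\varepsilon^n\vol(C,\Sigma)$.
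\end{proposition}

These two propositions are proved in Section \ref{natural}.

\subsection{Universal formulas}
A \emph{connection} is a derivation $\nabla$ of $S$, of weight one, that extends $d\colon L\to\Omega$. A homogeneous element of $S$ has \emph{complexity at most $w$} if it is a quotient of two homogeneous elements of $R(C,\Sigma)$ of weight at most $w$.

\begin{proposition}\label{interp}
Fix $h$ and $r$. The $r$-coloured marked fibrations of genus $h$ can be divided into finitely many classes with the following property. For each class there is a $\Z$-graded $\C$-algebra $\cD$ with a derivation $\partial$ of weight one, generated by finitely many homogeneous elements $y_1,\dots,y_l$ and their successive derivatives. For each member of the class there are a connection $\nabla$ and a graded homomorphism $\ev\colon\cD\to S$ with $\ev\circ\,\partial=\nabla\circ\ev$. Moreover:
\begin{enumerate}
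\item for each homogeneous $y\in\cD$, the complexity of $\ev(y)$ is bounded on the class;
\item for each coloured natural differential $\eta$ there is $\hat\eta\in\cD$, of the same weight, such that $\ev(\hat\eta)=\eta^\Sigma$ for every member of the class.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{signature}
Suppose that $(C,\Delta)$ has dimension $n$ and $0<\vol(C,\Sigma)\le v$.
\begin{enumerate}
\item For any colouring, there are $n+1$ algebraically independent elements among the $\ev(\partial^ky_j)$ with $0\le k\le n+1$ and $1\le j\le l$.
\item The number of closed points of $\Sigma$ is bounded in terms of $n$, $h$ and $v$.
\end{enumerate}
\end{proposition}

These are proved in Section \ref{power}. Theorem \ref{pairs} is deduced from the four propositions in Section \ref{limit}.

\subsection{Application to foliations}
\noindent\emph{Proof of Theorem \ref{main}.}
Let $\widetilde C/K$ be the generic leaf of $\F\in\mathfrak F(n,h)$. It has genus at least $2$. Let $C$ be its quotient by its automorphism group scheme, and let $d$ be the order of this group scheme. Then $C$ has genus at most $h$. Put $\Delta=\sum(1-1/e_P)P$, where $e_P$ is the ramification index over $P$. The covering becomes Galois after a finite Galois extension of $K$. Applying Lemma \ref{galois} to this covering and to the two base changes, we get
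\begin{equation}\label{quot}
\vol(\F)=d\,\vol(C,\Delta).
\end{equation}
By Theorem \ref{pairs} for $I=\{1-1/e\colon e\ge2\}$, the positive volumes of marked fibrations of dimension $n$ and genus at most $h$ with coefficients in $I$ form a DCC set. Let $v_0>0$ be its minimum. If $\vol(\F)\le v$, then $d\le v/v_0$. So the volumes not exceeding $v$ lie in a finite union of DCC sets. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{aut}.}
We keep the notation above. The group $G=\bir(\F)$ preserves $K$, the subfield $K(C)$ and the divisor $\Delta$. Give all marks the same colour. Then every $\eta^\Sigma$ is fixed by $G$. By Proposition \ref{compute} for $(C,\Sigma)$, the quotients of such elements of equal weight generate a subfield of finite index in $K(\widetilde C)$. Hence $G$ is finite.

The kernel $G_0$ of the action on $K$ has order at most $d$ and acts trivially on $C$. So $(C,\Delta)$ descends to a marked fibration over $K^G$, and Lemma \ref{galois} gives $\vol(C,\Delta)\ge|G/G_0|\,v_0$. By \eqref{quot}, $\vol(\F)\ge|G|\,v_0$. \qed

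\section{Natural differentials and the volume}\label{natural}

\noindent\emph{Proof of Proposition \ref{compute}.}
By \eqref{adm}, the supremum is at most the volume. For the converse, number the marks $z_1,\dots,z_N$. Choose a finite Galois extension $K'/K$ over which the pointed curve has a stable model $\cX\to B'$, and let $\varphi\colon\cX\to\Mb_{h,N+1}$ be the classifying map. Let $G\subset S_N$ be the group of permutations that preserve the colours. The image $\xi$ of the generic point of $\cX$ lies in the interior. Apply (M1) to the $G$-orbit of $\xi$ and average over $G$. This gives $\psi\sim_\Q A+E$, where $A$ is ample, $E$ is effective and misses $\xi$, and both are $G$-invariant.

Take $\Delta'=\sum a_j'\Sigma_j$ with $a_j'\in(0,a_j)$ rational and $2h-2+\deg\Delta'>0$. Then take a rational $\varepsilon\in(0,1)$ such that $\varepsilon\Sigma+(1-\varepsilon)\Delta'\le\Delta$. We use the same letters for the corresponding combinations of sections. By (M2) we have $\omega+\Delta'=D+F$, so
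\[
\omega+\varepsilon\Sigma+(1-\varepsilon)\Delta'\sim_\Q A'+E',
\]
where $A'=\varepsilon A+(1-\varepsilon)D$ is ample, and $E'=\varepsilon E+(1-\varepsilon)F$ is effective, $G$-invariant and misses $\xi$. For $m$ sufficiently divisible, $mA'$ is generated by its $G$-invariant sections. Multiplying these by the canonical section of $mE'$, we obtain a space $V$ of admissible $G$-invariant natural differentials with $N$ marks.

For $\eta\in V$ we have $\eta^\Sigma=|G|\,\eta(z_1,\dots,z_N)$. Thus $V^\Sigma\ne0$, and its moving part on $\cX$ is a free subsystem of $m\varphi^*A'$. Since $A$ and $D$ are nef,
\begin{equation}\label{lower}
[K':K]\,\frac{\deg_LV^\Sigma}{m^n}=(\varphi^*A')^n\ge(1-\varepsilon)^n(\varphi^*D)^n .
\end{equation}
By Lemma \ref{model}, the divisor $\omega+\Delta'$ has the same section ring on $\cX$ and on its Hassett reduction, where it is nef. Hence $(\varphi^*D)^n=\vol_{\cX}(\omega+\Delta')$.

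Now let $\Delta'\to\Delta$ and $\varepsilon\to0$. By continuity of the volume on $\cX$, the right side of \eqref{lower} tends to $\vol_\cX(\omega+\Delta)$. By Lemmas \ref{model} and \ref{galois}, this is at least $\vol(C_{K'},\Delta)=[K':K]\vol(C,\Delta)$. \qed

\medskip
\noindent\emph{Proof of Proposition \ref{compare}.}
The divisor $\Delta'=(\Delta-\varepsilon\Sigma)/(1-\varepsilon)$ has coefficients in $[0,1]$ and satisfies $2h-2+\deg\Delta'>0$. By Proposition \ref{compute}, for every sufficiently divisible $m$ there is a nonzero $\beta\in R_{(1-\varepsilon)m}(C,\Delta')$. Then $\beta\,R_{\varepsilon m}(C,\Sigma)\subset R_m(C,\Delta)$, and the result follows by taking degrees. \qed

\section{Power sums and their derivatives}\label{power}

For any nonzero homogeneous $\tau\in S$ of positive weight there is a unique connection with $\nabla\tau=0$. We extend connections $\overline K$-linearly to $\overline S=S\otimes_K\overline K$. All homomorphisms in the next lemma are graded and commute with the derivations.

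\begin{lemma}\label{charts}
For each $h$ there are finitely many pairs of graded $\C$-algebras $\cB\subset\cP$, each with a derivation $\partial$ of $\cP$ of weight one that preserves $\cB$, with the following properties.
\begin{enumerate}
\item[(i)] The algebra $\cB$ is generated by finitely many homogeneous elements and their successive derivatives. The same holds for $\cP$ as a $\cB$-module.
\item[(ii)] To every marked fibration of genus $h$ we can assign one of the pairs, a connection, a homomorphism $\ev\colon\cB\to S$ and, for each mark $z$, an extension $\cP\to\overline S$ of $\ev$, written $\phi\mapsto\phi(z)$. These extensions are compatible with the Galois action on the marks.
\item[(iii)] For each pair, a natural differential $\eta$ with $k$ marks determines an element $\sum\phi_1\otimes\dots\otimes\phi_k$ of the $k$-th tensor power of $\cP$ over $\cB$, such that
\[
\eta(z_1,\dots,z_k)=\sum\phi_1(z_1)\cdots\phi_k(z_k)
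\]
for all fibrations assigned to the pair and all distinct marks $z_i$.
\item[(iv)] For homogeneous $b\in\cB$ and $\phi\in\cP$, the elements $\ev(b)$ and $\sum_{z\in\Sigma'}\phi(z)$ have complexity bounded independently of the fibration and of the $K$-divisor $\Sigma'\subset\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: $h=0$.} Put $\cB=\C[q,\partial q,\partial^2q,\dots]$ and $\cP=\cB[\theta]$, where $q$ has weight $2$, $\theta$ has weight $1$ and $\partial\theta=q-\theta^2$. The polynomial $\partial^k\theta$ has degree $k+1$ in $\theta$, with nonzero constant leading coefficient. This gives (i).

Choose a coordinate $x$ on $C_{\overline K}$ in which all marks are finite, and put
\[
\gamma=\frac1N\sum_{z}\frac1{x-z},\qquad
\theta(z)=\Big(\frac1{x-z}-\gamma\Big)dx=\frac1N\sum_{z'}d\log\frac{x-z}{x-z'} .
\]
The form $\theta(z)$ is determined by its residues, so it does not depend on the coordinate. Let $\tau$ be a differential of weight $N$ with divisor $-2\Sigma$. It can be chosen over $K$, and it is a constant multiple of $(dx)^N/\prod(x-z)^2$. The connection with $\nabla\tau=0$ is
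\[
\nabla\big(f\,(dx)^m\big)=(f'+2m\gamma f)(dx)^{m+1}.
\]
Since $\frac1N\sum_z\theta(z)^2=(-\gamma'-\gamma^2)(dx)^2$, a direct computation gives
\begin{equation}\label{riccati}
\nabla\theta(z)=\frac1N\sum_{z'}\theta(z')^2-\theta(z)^2 .
\end{equation}
So (ii) holds with $\ev(q)=\frac1N\sum\theta(z)^2$. Each $\theta(z)$ is a linear combination of forms $df/f$, hence lies in $R_1(C_{K'},\Sigma)$ when the marks are defined over $K'$. By \eqref{riccati}, the elements in (iv) are Galois invariant homogeneous polynomials in the $\theta(z)$. So they lie in $R(C,\Sigma)$, which proves (iv).

For (iii), place the last point at $\infty\in\PP^1$, with a fixed tangent vector, and let the marks vary in $\C^k$. The open set where at most one pair of marks coincides maps to $\Mb_{0,k+1}$, and the stabilization does not change the curve near $\infty$. So $\eta$ defines a regular function on this set. Its complement has codimension two, hence the function is a polynomial $Q$. It is homogeneous and invariant under translations. The coordinate $z\mapsto dx/(x-z)$ sends $x$ to infinity with the required normalization, so $\eta(z_1,\dots,z_k)=Q(\theta(z_1),\dots,\theta(z_k))$.

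\smallskip
\emph{Case 2: $h\ge1$.} Given a point of $\mathcal M_{h,1}$, write $\psi\sim_\Q A+E$ on $\Mb_{h,1}$ as in (M1). A large multiple of $A$ has a section that vanishes on the boundary but not at the given point. Multiplying it by the section of the same multiple of $E$, we get a section $\tau$ of a positive multiple of $\psi$. The locus $U=\{\tau\neq0\}$ contains the point, lies in the interior and has affine coarse space. Finitely many such $U$ cover $\mathcal M_{h,1}$, and each of them gives one pair, as follows.

Consider the triples $(\Gamma,x,v)$ with $(\Gamma,x)\in U$ and $0\ne v\in T_x\Gamma$. They have no automorphisms and form a $\C^*$-bundle over $U$. So they are parametrized by a smooth affine variety $\spec\cB$. The quadruples $(\Gamma,x,v,z)$ with $z\in\Gamma\setminus\{x\}$ are parametrized by a smooth affine variety $\spec\cP$. Both rings are graded by homogeneity in $v$. Let $\partial$ be the vector field that keeps $\Gamma$ and $z$ fixed, moves $x$ with velocity $v$, and moves $v$ so that the function $\tau$ stays constant.

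The algebra $\cB$ is finitely generated. Let $\cP^{k}\subset\cP$ consist of the functions that have a pole of order at most $k$ at $z=x$. This is a finite $\cB$-module. For $k\ge2h$ we have $H^1(\Gamma,\OO((k-1)x))=0$, so the leading coefficient, normalized by $v$, identifies $\cP^k/\cP^{k-1}$ with $\cB$. Choose a homogeneous $\phi_0\in\cP^{2h}$ with leading coefficient $1$. Then $\partial^j\phi_0\in\cP^{2h+j}$ has a nonzero constant leading coefficient. So $\cP$ is generated by $\cP^{2h}$ and the $\partial^j\phi_0$, which proves (i).

Given a fibration, choose $U$ containing the image of the generic point of $C$. The scheme $\spec S$ is the space of nonzero tangent vectors to $C$ at this point. It carries a tautological triple, and each mark gives a quadruple over $\spec\overline S$. This defines the homomorphisms in (ii). They commute with the derivations if $\nabla$ is the connection that kills $\ev(\tau)$.

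For (iii), consider the $k$-fold fibre product of $\spec\cP$ over $\spec\cB$. As in Case 1, $\eta$ defines a regular function on the locus where at most one pair of marks coincides. This function extends to the whole product by normality.

Finally, $\tau$ pulls back to a natural differential with one mark, whose nonvanishing locus in $\Mb_{h,2}$ is $\{(\Gamma,x)\in U,\ z\neq x\}$. Hence for every homogeneous $\phi\in\cP$ some product $\tau^j\phi$ is a natural differential with one mark. By \eqref{adm}, applied to $(C,\Sigma')$,
\begin{equation}\label{onemark}
\ev(\tau)^j\sum_{z\in\Sigma'}\phi(z)\in R(C,\Sigma')\subset R(C,\Sigma).
\end{equation}
If $N\ge1$, the same argument applies to $\tau$ itself and to the elements of $\cB\subset\cP$, and (iv) follows. If $N=0$, then $h\ge2$, and $\tau$ and suitable products $\tau^jb$ are natural differentials without marks.
\end{proof}

\noindent\emph{Proof of Proposition \ref{interp}.}
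We divide the fibrations according to the pair assigned in Lemma \ref{charts}. Let $\cD$ be the symmetric algebra over $\cB$ of the module $\cP^{\oplus r}$, with the induced grading and derivation. Write $p_j(\phi)$ for the element $\phi$ of the $j$-th summand, and extend $\ev$ from $\cB$ to $\cD$ by
\[
\ev\big(p_j(\phi)\big)=\sum_{z\in\Sigma_j}\phi(z).
\]
In particular $\ev(p_j(1))=\deg\Sigma_j$. Property (i) gives the generators $y_1,\dots,y_l$, and (iv) gives assertion (1).

By inclusion--exclusion, the sum of $\phi_1(z_1)\cdots\phi_k(z_k)$ over all tuples of distinct marks of prescribed colours is a polynomial in the sums $\sum_{z\in\Sigma_j}\prod_{i\in J}\phi_i(z)$, where $J\subset c^{-1}(j)$. This polynomial depends only on $c$. The identity holds for any number of marks, even when there is no such tuple. Together with (iii), this proves (2). \qed

\medskip
\noindent\emph{Proof of Proposition \ref{signature}.}
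(1) By Proposition \ref{compute} for $(C,\Sigma)$, the algebra $\ev(\cD)$ contains a space of positive weight and positive degree. So it has transcendence degree $n+1$. Let $F_k$ be the field generated over $\C$ by the $\ev(\partial^iy_j)$ with $i\le k$. For some $k\le n+1$, the field $F_{k+1}$ is algebraic over $F_k$. Since $\nabla F_k\subset F_{k+1}$ and the characteristic is zero, the algebraic closure of $F_k$ in the fraction field of $S$ is stable under $\nabla$. It therefore contains $\ev(\cD)$, and $F_k$ has transcendence degree $n+1$.

(2) Apply (1) with a single colour. At least one of the $n+1$ independent elements has nonzero weight. So suitable Laurent monomials in them give $n$ algebraically independent elements of $L$, of complexity bounded in terms of $n$ and $h$. Multiplying the corresponding pencils, we find $m_0$, bounded in terms of $n$ and $h$, with $\deg_LR_{m_0}(C,\Sigma)>0$. If $R_w(C,\Sigma)\ne0$, then $R_{w+m_0}(C,\Sigma)$ has positive degree and contains a copy of $R_w(C,\Sigma)$. By \eqref{mindeg},
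\begin{equation}\label{dimbound}
\dim R_w(C,\Sigma)\le(w+m_0)^nv+n\qquad\text{for all }w .
\end{equation}

Let $s$ be the number of closed points of $\Sigma$. If $h=0$, the forms $\sum_{z\in P}\theta(z)$, for $P\in\Sigma$, span a subspace of $R_1(C,\Sigma)$ of dimension $s-1$, as their residues show.

If $h\ge1$, apply \eqref{onemark} to $\phi_0$ and $\Sigma'=P$. We get elements of $R_w(C,P)$ for a fixed $w$. Each of them is regular outside $P$, and it has a pole at $P$ if $\ev(\tau)$ does not vanish there. The holomorphic differential $\ev(\tau)$ has a bounded number of zeros. So, after discarding a bounded number of these $s$ elements, the others are linearly independent. In both cases \eqref{dimbound} bounds $s$. \qed

\medskip
In genus zero the same argument gives a constant, which is sharp for $n\ge3$ by Subsection \ref{config}.

\begin{proposition}\label{rational}
If $h=0$ and $\vol(C,\Sigma)>0$, then $\vol(C,\Sigma)\ge1/(n+2)!$.
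\end{proposition}
\begin{proof}
Put $s_k=\sum_z\theta(z)^k\in R_k(C,\Sigma)$. Then $s_1=0$ and, by \eqref{riccati},
\[
\nabla s_k=k\Big(\frac{s_2s_{k-1}}N-s_{k+1}\Big).
\]
With one colour we have $\ev(\cD)=\C[s_2,s_3,\dots]$, and this algebra has transcendence degree $n+1$. If $s_{k+1}$ is algebraic over $\C(s_2,\dots,s_k)$, then the algebraic closure of this field is stable under $\nabla$ and contains all the $s_j$. This forces $k\ge n+2$. Hence $s_2,\dots,s_{n+2}$ are algebraically independent. For $m$ sufficiently divisible, their monomials of weight $m$ define a dominant map to $\PP(2,3,\dots,n+2)$, and span a space of degree at least $m^n/(n+2)!$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{hyp}.}
Let $C$ be the quotient of the generic leaf by the hyperelliptic involution, and let $\Sigma$ be the branch divisor, so that $N=2g+2$. By Lemma \ref{galois}, $\vol(\F)=2\vol(C,\frac12\Sigma)$. In particular $\vol(C,\Sigma)>0$. Proposition \ref{compare} applies to every positive rational $\varepsilon<(g-1)/(2g)$, and Proposition \ref{rational} finishes the proof. \qed

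\section{The descending chain condition}\label{limit}

In this section we prove Theorem \ref{pairs}. We need the following form of semicontinuity.

\begin{lemma}\label{semi}
Let $Y\to T$ be a smooth morphism of complex varieties with irreducible fibres of dimension $n$, where $T$ is smooth and irreducible. Let $W$ be a finite dimensional space of regular functions on $Y$, and let $W_t$ be its restriction to $Y_t$. Then the function $t\mapsto\deg_{\C(Y_t)}W_t$ attains its maximum on a dense open subset of $T$.
\end{lemma}
\begin{proof}
Let $Z$ be the scheme of tuples $(t,w_1,\dots,w_n,y)$ such that $y\in Y_t$ is not a base point of $W$ and is a transverse common zero of $w_1,\dots,w_n\in W$ on $Y_t$. The projection $Z\to T\times W^n$ is \'etale and separated. So the cardinality of its fibres attains its maximum on a dense open set. By Bertini's theorem, the degree of $W_t$ is the cardinality of the fibre over a general point of $\{t\}\times W^n$.
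\end{proof}

\noindent\emph{Proof of Theorem \ref{pairs}.}
Suppose that the volumes $v_i=\vol(C_i,\Delta_i)$ form a strictly decreasing sequence. Then they are all positive. We write $L_i$, $S_i$, $N_i$ and $\Sigma^{(i)}$ for the objects attached to $(C_i,\Delta_i)$.

\smallskip
\noindent\emph{Step 1: passing to a subsequence.} We may assume that $I$ is nonempty, and we put $a_0=\min I$. If $h\ge1$, Proposition \ref{compare} applies to all the fibrations with any rational $\varepsilon\in(0,a_0)$. Suppose that $h=0$. The finite sums of elements of $I$ satisfy the DCC, so there is $\delta>0$ with $\deg\Delta_i\ge2+\delta$ for all $i$. Then
\[
\deg\Delta_i-2\ge\frac{\delta}{2+\delta}\deg\Delta_i\ge\frac{\delta a_0}{2+\delta}N_i ,
\]
and again one $\varepsilon$ works for all $i$. In both cases
\begin{equation}\label{logvol}
0<\vol(C_i,\Sigma^{(i)})\le\varepsilon^{-n}v_1 .
\end{equation}
Give each closed point of $\Sigma^{(i)}$ its own colour. By Proposition \ref{signature}(2) and the DCC for $I$, after passing to a subsequence we may assume that:
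\begin{itemize}
\item the number $r$ of colours is constant;
\item the coefficient of each colour is nondecreasing in $i$;
\item all the fibrations lie in one class of Proposition \ref{interp}, with homomorphisms $\ev_i\colon\cD\to S_i$;
\item the same $n+1$ elements of $\cD$ satisfy Proposition \ref{signature}(1) for all $i$.
\end{itemize}
Fixed Laurent monomials in these $n+1$ elements give algebraically independent functions $u_{1,i},\dots,u_{n,i}\in L_i$ of bounded complexity. By Lemma \ref{bezout} and \eqref{logvol}, there is $e_0$ such that
\begin{equation}\label{index}
[L_i:\C(u_{1,i},\dots,u_{n,i})]\le e_0\qquad\text{for all }i .
\end{equation}

\smallskip
\noindent\emph{Step 2: the limit field.} Fix a nonprincipal ultrafilter on the set of indices. The expression ``almost all $i$'' refers to it. Let $\mathbf k$ be the ultrapower of $\C$, which is algebraically closed. Let $\mathbf F$ be the ultraproduct of the fraction fields of the $S_i$. It contains $\mathbf k$ and has a $\mathbf k$-linear derivation $\nabla$. The maps $\ev_i$ define a homomorphism $\ev\colon\cD\to\mathbf F$.

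Take the graded $\mathbf k$-algebra generated by $\ev(\cD)$ and invert its nonzero homogeneous elements. The result is a $\nabla$-stable subring of $\mathbf F$ of the form $F_0[\pi^{\pm1}]$, where $F_0$ is the field of elements of weight zero and $\pi$ has positive weight. The field $F_0$ contains the elements $u_j=(u_{j,i})_i$, which are algebraically independent over $\mathbf k$. We claim that $F_0$ is a finite extension of $\mathbf k(u_1,\dots,u_n)$.

Let $f\in F_0$. By Proposition \ref{interp}(1), it is represented by functions $f_i\in L_i$ of bounded complexity. Let $Q_i$ be the irreducible polynomial over $\C$ that relates $u_{1,i},\dots,u_{n,i},f_i$. If one of these $n+1$ functions occurs in $Q_i$, then the other $n$ are algebraically independent. The degree of $Q_i$ in that variable is then at most the degree of $L_i$ over the field generated by the other $n$. By Lemma \ref{bezout} and \eqref{logvol}, all partial degrees of $Q_i$ are bounded independently of $i$. By \eqref{index}, the degree in the last variable is at most $e_0$.

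So the $Q_i$ define a nonzero polynomial over $\mathbf k$, and $f$ has degree at most $e_0$ over $\mathbf k(u_1,\dots,u_n)$. Since $e_0$ does not depend on $f$, the claim follows from the primitive element theorem.

\smallskip
\noindent\emph{Step 3: a family of finite type.} Choose a smooth finitely generated $\mathbf k$-algebra $A_0$ with fraction field $F_0$ that contains the $u_j$. After inverting one element of $A_0$, the ring $A_0[\pi^{\pm1}]$ contains the elements $\ev(y_j)$, the element $\nabla\pi$ and the derivatives of the original generators of $A_0$. It is then stable under $\nabla$.

These data involve only finitely many constants. So we can find a smooth finitely generated $\C$-algebra $\Lambda\subset\mathbf k$ and a smooth $\Lambda$-algebra $\cA_0\subset A_0$ such that:
\begin{itemize}
\item $Y=\spec\cA_0\to T=\spec\Lambda$ has irreducible fibres of dimension $n$;
\item $\cA=\cA_0[\pi^{\pm1}]$ is $\nabla$-stable and contains the $u_j$ and the $\ev(y_j)$.
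\end{itemize}
In particular $\ev(\cD)\subset\cA$.

The algebra $\cA$ is finitely presented over $\C$. Choosing representatives of its generators, we obtain for almost all $i$ graded homomorphisms $\rho_i\colon\cA\to S_i$ that send $\Lambda$ to $\C$ and together induce the inclusion $\cA\subset\mathbf F$. Let $t_i\in T$ be the point defined by $\rho_i$. Since $\Lambda\to\mathbf k$ is injective,
\begin{equation}\label{generic}
\text{every dense open subset of $T$ contains $t_i$ for almost all $i$.}
\end{equation}
For almost all $i$, the map $\rho_i$ commutes with $\nabla$ on the generators of $\cA$, sends each $u_j$ to $u_{j,i}$, and sends each $\ev(y_j)$ to $\ev_i(y_j)$. These are finitely many conditions. Since $\cD$ is generated by the $y_j$ and their derivatives, they imply
\begin{equation}\label{all}
\rho_i\circ\ev=\ev_i\quad\text{on the whole of }\cD .
\end{equation}

The coordinate ring of $Y_{t_i}$ is a domain of dimension $n$, and its image in $L_i$ contains the $u_{j,i}$. So it embeds in $L_i$, and $[L_i:\C(Y_{t_i})]\le e_0$ by \eqref{index}. Let $J$ be a set in the ultrafilter on which all of the above holds and this degree has a constant value $e$.

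\smallskip
\noindent\emph{Step 4: conclusion.} Fix $i_0\in J$. By Proposition \ref{compute}, there is a space $V$ of coloured natural differentials of some weight $m$, admissible for $\Delta_{i_0}$, such that
\[
\deg_{L_{i_0}}V^{\Sigma^{(i_0)}}>m^n\,v_{i_0+1}.
\]
Let $\widehat V\subset\cD$ be spanned by the $\hat\eta$, for $\eta$ in a basis of $V$. Then $\ev_i(\widehat V)=V^{\Sigma^{(i)}}$ for every $i$. Dividing $\ev(\widehat V)$ by a power of $\pi$, we obtain a finite dimensional space $W\subset\cA_0$. By \eqref{all},
\[
\deg_{L_i}V^{\Sigma^{(i)}}=e\,\deg_{\C(Y_{t_i})}W_{t_i}\qquad\text{for all }i\in J .
\]
By Lemma \ref{semi} and \eqref{generic}, there is $i\in J$ with $i>i_0+1$ for which the right side is at least its value at $i_0$. The coefficients are nondecreasing, so $V$ is also admissible for $\Delta_i$. Therefore, by \eqref{adm},
\[
v_i\ \ge\ \frac{\deg_{L_i}V^{\Sigma^{(i)}}}{m^n}\ \ge\ \frac{\deg_{L_{i_0}}V^{\Sigma^{(i_0)}}}{m^n}\ >\ v_{i_0+1}.
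\]
This contradicts the assumption that the sequence decreases. \qed

\end{document}
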